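\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\N}{\mathcal N}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\St}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\begin{document}

\title{A noncommutative Garnett--Jones theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{noncommutative $BMO$; noncommutative martingales; operator Muckenhoupt weights}
\subjclass[2020]{Primary: 46L52; Secondary: 42B35, 60G46}

\begin{abstract}
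Let $W$ be an $A_2$ weight for a filtration of a von Neumann algebra, tracial or not. We show that for $0<\theta<1$ the weight $W^\theta$ is comparable to a weight whose $A_2$ characteristic is bounded in terms of $\theta$ alone. Hence $\log W$ is the sum of a bounded element and an element whose mean oscillation is at most a universal constant. The same holds for matrix weights on $\R^d$, with constants independent of the size of the matrices. For regular tracial filtrations we compute the distance in $BMO$ to the bounded elements by means of a John--Nirenberg inequality at stopping times, and we show that the inequality at fixed times does not determine this distance.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of John and Nirenberg \cite{JN}, a function of bounded mean oscillation is exponentially integrable at some rate. Garnett and Jones \cite{GJ} found in 1978 what this rate measures: its reciprocal is comparable to the distance from the function to $L_\infty$. Their theorem is a real-variable counterpart of the Helson--Szeg\H{o} theorem \cite{HS}, and it is closely tied to the structure of Muckenhoupt weights. See Varopoulos \cite{Va} for a probabilistic proof, and Jawerth and Torchinsky \cite{JT} for the $K$-functional of $(L_\infty,BMO)$.

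The aim of this paper is to prove the Garnett--Jones theorem in von Neumann algebras. We start from the classical statements. For a real $x\in BMO(\R^d)$, let $\eps(x)$ be the infimum of all $\eps>0$ for which the means of $e^{|x-x_I|/\eps}$ over cubes $I$ are bounded. Then
\begin{equation}\label{classical}
\dist_{BMO}(x,L_\infty)\ \simeq\ \eps(x)\ =\ \inf\{\eps: e^{x/\eps}\in A_2\}\ \simeq\ \limsup_{p\to\infty}\frac{\|x\|_{BMO_p}}{p},
\end{equation}
where $\|x\|_{BMO_p}$ is the mean oscillation measured in $L_p$. The lower bound for the distance is the John--Nirenberg theorem. The upper bound is the hard half. It says that the logarithm of an $A_2$ weight lies within a fixed distance of $L_\infty$, however large the characteristic of the weight may be. There is a stronger, multiplicative statement: if $w\in A_2$ and $0<\theta<1$, then $w^\theta$ is comparable to a weight of characteristic at most $C_{\theta,d}$. In one dimension this follows from \cite{HS} and the weighted bound for the Hilbert transform \cite{HMW}. In general it follows from Jones' factorization \cite{Jo} and the theorem of Coifman and Rochberg \cite{CR} on powers of the maximal function.

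The space $BMO$ of noncommutative martingales is due to Pisier and Xu \cite{PX}. Junge and Musat \cite{JM} proved the John--Nirenberg half of the theory for non-tracial filtrations, in the form $\|x\|_{BMO_p}\le Cp\|x\|_{BMO}$ for $p\geq 2$. For self-adjoint $x$ their norms are
\begin{equation}\label{JMnorm}
\|x\|_{BMO_p}=\sup_n\ \sup\big\{\|(x-x_{n-1})a\|_p:\ a\in L_p(\N_n),\ \|a\|_p\le1\big\}.
\end{equation}
Hong and Mei \cite{HM} refined this result. They also answered a question of \cite{JM} by showing that the conditional moments of $|x-x_{n-1}|$ do not obey the classical bound. To our knowledge, the other half of \eqref{classical} has been studied only in finite dimensions. For $m\times m$ matrix weights, Nielsen and \v{S}iki\'c \cite{NS1} recently bounded the distance from $\log W$ to $L_\infty$ uniformly in the characteristic, with a constant that grows polynomially in $m$. Neither classical route is available in a von Neumann algebra. The Hilbert transform need not be bounded with respect to an operator $A_2$ weight \cite{GPTV}, and there is no pointwise maximal function.

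Let $\N$ be a von Neumann algebra with a normal faithful state $\phi$. Let $(\N_n)_{n\ge0}$ be an increasing sequence of unital von Neumann subalgebras which generate $\N$ and admit $\phi$-preserving conditional expectations $\E_n$. We write $x_n=\E_n(x)$ and $dx_n=x_n-x_{n-1}$, with $x_{-1}=0$. On the GNS space of $\phi$, the map $\E_n$ induces an orthogonal projection $P_n$. In this paper a \emph{weight} is a positive injective self-adjoint operator $W$ affiliated with $\N$. Its \emph{characteristic} $[W]$ is the least $K$ such that each $P_n$ preserves the domain of $W^{1/2}$ and, on this domain,
\begin{equation}\label{A2def}
\|W^{1/2}P_n\xi\|^2\le K\|W^{1/2}\xi\|^2 .
\end{equation}
We write $W\in A_2$ if $[W]<\infty$. When $W$ and $W^{-1}$ are bounded, this is the familiar expression of Treil and Volberg \cite{TV},
\begin{equation}\label{A2formula}
[W]=\sup_n\big\|\E_n(W)^{1/2}\E_n(W^{-1})^{1/2}\big\|^2 .
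\end{equation}
Our main result is the following. Inequalities between unbounded weights refer to their quadratic forms.

\begin{theorem}\label{main}
For every $0<\theta<1$ there is a constant $C_\theta$, depending only on $\theta$, with the following property. For every filtration as above and every $W\in A_2$ there is a weight $V$ such that
\[
W^\theta\le V\le C_\theta[W]^\theta\,W^\theta\qquad\text{and}\qquad [V]\le C_\theta .
\]
\end{theorem}

Both the range of $\theta$ and the power of $[W]$ are optimal. For self-adjoint $z$ put
\[
\|z\|_{bmo}=\sup_{n\ge0}\|\E_n((z-z_n)^2)\|^{1/2},\qquad
\|z\|_{BMO}=\sup_{n\ge1}\|\E_n((z-z_{n-1})^2)\|^{1/2}.
\]
From now on we use these seminorms, which ignore $z_0$; unbounded $z$ are discussed in Section 2. We always have $\|z\|_{bmo}\le\|z\|_{BMO}$. The two are equivalent if the filtration is \emph{regular}, that is, if there is a constant $\varkappa$ with $a\le\varkappa\,\E_{n-1}(a)$ for all $n\ge 1$ and all positive $a\in\N_n$. Taking logarithms in Theorem \ref{main} gives the hard half of \eqref{classical}.

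\begin{cor}\label{GJ}
There is a universal constant $C$ such that for every $W\in A_2$ there is a self-adjoint $y\in\N$ with
\[
\|y\|_\infty\le\tfrac12\log[W]+C\qquad\text{and}\qquad\|\log W-y\|_{bmo}\le C .
\]
In particular, if $x$ is self-adjoint and $e^{x/\eps}\in A_2$, then $\dist_{bmo}(x,\N)\le C\eps$.
\end{cor}

Both results hold for cubes in $\R^d$ as well (Theorem \ref{cubes}). For matrix weights the constants are then independent of the size of the matrices.

Next we look for a two-sided formula for the distance. Assume that $\phi=\tau$ is a trace. A \emph{stopping time} is a decreasing sequence $\bq=(q_n)_{n\ge0}$ of projections $q_n\in\N_n$, and we put $|\bq|=\sup_n\tau(1-q_n)$. Classically $q_n=1_{\{T>n\}}$ and $|\bq|=\mathbb P(T<\infty)$. The martingales stopped at $\bq$ form the space
\[
\St_\bq=\{s\in L_2(\N):\ ds_n=q_{n-1}\,ds_n\,q_{n-1}\ \text{for all }n\ge1\}.
\]
For $2\le p<\infty$ we measure the oscillation of $x$ after stopping times by
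\[
\|x\|_{*,p}=\sup_{|\bq|>0}\ |\bq|^{-1/p}\inf_{s\in\St_\bq}\|x-s\|_p .
\]
In the commutative case this is within a factor $2$ of $\sup_n\|\E_n|x-x_n|^p\|_\infty^{1/p}$.

\begin{theorem}\label{Kfun}
There are universal constants $c,C>0$ such that for every tracial filtration, every self-adjoint $x\in L_2(\N)$ and all $2\le p<\infty$,
\[
c\inf_y\big(\|y\|_\infty+p\|x-y\|_{bmo}\big)\le\|x\|_{*,p}\le C\inf_y\big(\|y\|_\infty+p\|x-y\|_{BMO}\big),
\]
where $y$ runs over the self-adjoint elements of $\N$. If the filtration is regular, it follows that
\[
\dist_{BMO}(x,\N)\simeq\limsup_{p\to\infty}\frac{\|x\|_{*,p}}p ,
\]
with constants depending only on $\varkappa$.
\end{theorem}

With $y=0$, the second inequality is a John--Nirenberg inequality at stopping times. For commutative martingales one may pass freely between stopping times and fixed times. Here one may not, and the norms \eqref{JMnorm} cannot replace $\|x\|_{*,p}$.

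\begin{theorem}\label{counter}
Let $\psi:[2,\infty)\to[1,\infty)$ tend to infinity. There is a self-adjoint dyadic martingale $x$, with values in a finite von Neumann algebra, such that $\|x\|_{BMO_p}\le C\psi(p)$ for all $p\ge2$ and $\dist_{BMO}(x,\N)\ge\frac12$.
\end{theorem}

The heart of the paper is Proposition \ref{sep}. It says that if two projections interact only weakly through each $\E_n$, then they interact almost as weakly through any product of $k$ vector-valued conditional expectations and right multiplications, up to a factor $C^k$. We first use random sampling to reduce the rank of each factor. We then expand the product according to the earliest time that occurs in it. A Hahn--Banach argument, which takes the place of the Rubio de Francia iteration \cite{RdF}, turns this estimate into the weight $V$. A commutative scheme of the same shape appears in the work of Nielsen and \v{S}iki\'c \cite{NS2} on rectangles, where products of maximal operators between two sets are estimated by selecting a longest interval.

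Section 2 fixes notation and collects the known results we use. Section 3 contains the proof of Proposition \ref{sep} and two lemmas on stopping times. In Section 4 we prove the results stated above and the version for cubes.

\section{Preliminaries}

We refer to \cite{PX2} for noncommutative $L_p$-spaces and to \cite{FK} for the singular numbers $\mu_t(x)$. The letter $C$ denotes a universal constant, which may change from line to line. Subscripts indicate dependence on parameters.

We have $P_naP_n=\E_n(a)P_n$ for $a\in\N$, and $a\mapsto aP_n$ is a faithful representation of $\N_n$. Let $W\in\N$ be positive and invertible. Then $[W]=\sup_n\|W^{1/2}P_nW^{-1/2}\|^2=[W^{-1}]$, and \eqref{A2formula} follows. That formula involves neither the state nor the ambient algebra. Moreover,
\begin{equation}\label{cone}
[W]\le K\quad\Longleftrightarrow\quad P_nWP_n\le KW\ \text{ for all }n ,
\end{equation}
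and the condition on the right is preserved by sums and by weak$^*$ limits.

For self-adjoint $z\in\N$ we have $\|\E_n((z-z_n)^2)\|^{1/2}=\|(1-P_n)zP_n\|=\|[z,P_n]\|$. Accordingly, if $z$ is a self-adjoint operator affiliated with $\N$, we define $\|z\|_{bmo}$ as the least $B$ such that
\begin{equation}\label{bmoform}
|\langle z\xi,P_n\eta\rangle-\langle P_n\xi,z\eta\rangle|\le B\|\xi\|\|\eta\|
\end{equation}
for all $n$ and all $\xi,\eta$ in the domain of $z$. If $\phi$ is a trace and $z\in L_2(\N)$, this agrees with the formula in the introduction, because $\N$ is a core for $z$.

\begin{lemma}\label{basic}
Let $W\in A_2$.
\begin{enumerate}
\item The weights $W_j=((W+\frac1j)^{-1}+\frac1j)^{-1}$, $j\ge 1$, satisfy $[W_j]\le[W]$.
\item Suppose that $W$ and $W^{-1}$ are bounded. If $\Phi$ is a $\phi$-preserving conditional expectation which commutes with every $\E_n$, then $[\Phi(W)]\le[W]$.
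\end{enumerate}
\end{lemma}

\begin{proof}
Let $K=[W]\ge1$. The weight $W+\frac1j$ satisfies \eqref{A2def}. So for $B=(W+\frac1j)^{-1}$ we have $P_nB^{1/2}=B^{1/2}X$ with $\|X\|^2\le K$, whence $P_nBP_n\le KB$. By \eqref{cone}, $[W_j]=[B+\frac1j]\le K$. For (2), compress \eqref{cone} by the projection induced by $\Phi$, which commutes with $P_n$. This bounds the characteristic of $\Phi(W)$ in the algebra $\Phi(\N)$, and by \eqref{A2formula} the characteristic in $\N$ is the same.
\end{proof}

To pass from traces to states we use Haagerup's reduction, in the form given in \cite[Sections 2 and 6]{HJX}.

\begin{fact}\label{red}
There is a von Neumann algebra $\mathcal R\supset\N$ with a normal faithful state $\hat\phi$ extending $\phi$, and there are $\hat\phi$-preserving conditional expectations $\hat\E_n$, $\Phi$, $\Phi_m$ on $\mathcal R$, such that:
\begin{enumerate}
\item the $\hat\E_n$ extend the $\E_n$, and their ranges increase and generate $\mathcal R$;
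\item $\Phi$ has range $\N$, and the ranges $\mathcal R_m$ of the $\Phi_m$ increase and generate $\mathcal R$;
\item each $\hat\E_n$ commutes with $\Phi$ and with each $\Phi_m$;
\item $\mathcal R_m$ has a normal faithful finite trace which is preserved by all $\hat\E_n$.
\end{enumerate}
\end{fact}

Here $\mathcal R$ is the crossed product of $\N$ by the modular group restricted to the dyadic rationals $G$, and $\hat\E_n$ maps onto $\N_n\rtimes G$.

Now let $\M$ be a von Neumann algebra with a normal faithful finite trace $\tau$, not necessarily normalized, and with a finite filtration $\M_0\subset\dots\subset\M_N=\M$. For a finite rectangular matrix $X$ over $\M$, the norm $\|X\|_p$ refers to $\tau\otimes\operatorname{Tr}$. In particular a row $\xi=(\xi_i)$ has norm $\|\xi\|_p=\|(\xi\xi^*)^{1/2}\|_p$, where $\xi\xi^*=\sum_i\xi_i\xi_i^*$. Rows carry the inner product $\langle\xi,\eta\rangle=\tau(\xi\eta^*)$. Elements of $\M$ act on rows from the left, and matrices act from the right by $R_A\xi=\xi A$. A \emph{Stein projection} is a map
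\[
Q\xi=(\E_{n_i}(\xi_i))_i ,
\]
where the \emph{times} $n_i\in\{0,\dots,N\}$ are arbitrary. A \emph{word of length} $k\ge0$ is a product
\[
T=R_{A_k}Q_kR_{A_{k-1}}\cdots Q_1R_{A_0}
\]
of Stein projections and right multiplications by contractive matrices of compatible sizes. A word is a contraction for the $L_2$-norm, and its adjoint is a word of the same length.

\begin{fact}\label{stein}
For $1<p<\infty$ there is $\gamma_p\ge1$, depending only on $p$, which bounds the $L_p$-norms of both maps
\[
(x_{il})\mapsto(\E_{n_l}(x_{il}))\qquad\text{and}\qquad(x_{il})\mapsto(1_{\{m_i\le n_l\}}x_{il})
\]
on matrices over $\M$, for all times $n_l$ and all integers $m_i$.
\end{fact}

The first bound is the noncommutative Stein inequality \cite{PX}, applied to the columns of the matrix. The second is the boundedness of the triangular projection \cite[Section 8]{PX2}.

\begin{fact}\label{PS}
For any two rows $\xi,\eta$ there is a contractive matrix $A$ such that $\|\eta-\xi A\|_2^2\le\|\eta\eta^*-\xi\xi^*\|_1$.
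\end{fact}

Indeed, take the polar decompositions $\xi=(\xi\xi^*)^{1/2}v$ and $\eta=(\eta\eta^*)^{1/2}w$, put $A=v^*w$, and apply the Powers--St{\o}rmer inequality $\|g^{1/2}-h^{1/2}\|_2^2\le\|g-h\|_1$ \cite{PS}.

\section{Approximation results}

Until Corollary \ref{weighted} we work with $(\M,\tau)$ and a finite filtration as above. Let $Q$ be a Stein projection with times $n_i$, and let $\pi$ be a diagonal matrix of projections $\pi_i\in\M_{n_i}$. We call the orthogonal projection $G=R_\pi Q$ a \emph{reduced projection} of \emph{size} $\sum_i\tau(\pi_i)$. The first lemma replaces a Stein projection, on one given row, by a reduced projection whose size does not depend on the number of coordinates. The sampling step is Maurey's empirical method; compare \cite{Ru}.

\begin{lemma}\label{sample}
Let $Q$ be a Stein projection, let $\xi$ be a row over $\M$ with $\|\xi\|_{4/3}\le1$ and $\|\xi\|_2\le1$, and let $0<\delta\le1$. There are a reduced projection $G$ of size at most $C\delta^{-14}$ and contractive matrices $A,B$ such that
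\[
\|Q\xi-R_BGR_A\xi\|_2\le C\delta .
\]
\end{lemma}

\begin{proof}
\emph{Splitting.} For $\alpha=(i,l)$ with $l\in\Z$ put
\[
n_\alpha=n_i,\qquad\sigma_\alpha=2^l,\qquad\pi_\alpha=1_{(4^{l-1},4^l]}\big(\E_{n_i}(\xi_i^*\xi_i)\big),\qquad\zeta_\alpha=\xi_i\pi_\alpha .
\]
Then $\xi_i=\sum_l\zeta_{(i,l)}$ is an orthogonal sum in $L_2$, and
\begin{equation}\label{mass}
\sum_\alpha\sigma_\alpha^2\,\tau(\pi_\alpha)\le4\|\xi\|_2^2\le4 .
\end{equation}
Keep finitely many $\alpha$, so that the omitted part of $\xi$ has $L_2$-norm at most $\delta$. Then $\zeta=(\zeta_\alpha)=\xi J$, where $J$ is the partial isometry whose nonzero entries are $J_{i,(i,l)}=\pi_{(i,l)}$. Let $Q'$ be the Stein projection with times $n_\alpha$. Since $(Q'\zeta)J^*=Q(\xi JJ^*)$, we have
\begin{equation}\label{e1}
\|Q\xi-(Q'\zeta)J^*\|_2\le\delta .
\end{equation}

\emph{Truncation.} Let $\eta_\alpha=\zeta_\alpha1_{[0,\sigma_\alpha\delta^{-2}]}(|\zeta_\alpha|)$. Then $\eta_\alpha=\eta_\alpha\pi_\alpha$, and $\eta=\xi A_1$ for a contraction $A_1$. The remainder $r_\alpha=\zeta_\alpha-\eta_\alpha$ satisfies $r_\alpha^*r_\alpha\le\zeta_\alpha^*\zeta_\alpha$, so $\|\E_{n_\alpha}(r_\alpha)\|_\infty\le\sigma_\alpha$ by the Kadison--Schwarz inequality. Also $\|\E_{n_\alpha}(r_\alpha)\|_1\le\|r_\alpha\|_1\le\delta^2\sigma_\alpha^{-1}\|\zeta_\alpha\|_2^2$. Multiplying these bounds and summing over $\alpha$ gives
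\begin{equation}\label{e2}
\|Q'\zeta-Q'\eta\|_2\le\delta .
\end{equation}

\emph{Sampling.} Put $\rho_\alpha=\min(1,\delta^{-14}\sigma_\alpha^2)$. Let $c_\alpha$ be independent random numbers, equal to $\rho_\alpha^{-1/2}$ with probability $\rho_\alpha$ and to $0$ otherwise. Let $\beta$ be either of the rows $\eta$ and $Q'\eta$, and set
\[
Z_\beta=\sum_\alpha(c_\alpha^2-1)\beta_\alpha\beta_\alpha^* .
\]
We have $\|\beta_\alpha\|_\infty\le\sigma_\alpha\delta^{-2}$, $\|\beta\|_2\le1$ and $\|\beta\|_{4/3}\le\gamma_{4/3}$. By independence,
\[
\mathbb E\|Z_\beta\|_2^2=\sum_\alpha(\rho_\alpha^{-1}-1)\|\beta_\alpha\|_4^4\le\sum_\alpha\delta^{14}\sigma_\alpha^{-2}\,\sigma_\alpha^2\delta^{-4}\,\|\beta_\alpha\|_2^2\le\delta^{10}.
\]
The projection $e=1_{(\delta^6,\infty)}(\beta\beta^*)$ satisfies $\tau(e)\le\delta^{-6}$ and $\tau((1-e)\beta\beta^*)\le\delta^2\|\beta\|_{4/3}^{4/3}$. Writing $Z_\beta=eZ_\beta+(1-e)Z_\beta e+(1-e)Z_\beta(1-e)$, we obtain
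\[
\mathbb E\|Z_\beta\|_1\le2\tau(e)^{1/2}\,\mathbb E\|Z_\beta\|_2+2\tau((1-e)\beta\beta^*)\le C\delta^2 .
\]
By \eqref{mass}, $\mathbb E\sum_{c_\alpha\ne0}\tau(\pi_\alpha)\le4\delta^{-14}$. By Markov's inequality there is an outcome for which $\|Z_\eta\|_1$ and $\|Z_{Q'\eta}\|_1$ are at most $C\delta^2$ and $\sum_{c_\alpha\ne0}\tau(\pi_\alpha)\le C\delta^{-14}$.

Fix this outcome, replace $\pi_\alpha$ by $0$ whenever $c_\alpha=0$, and let $G=R_\pi Q'$. The row $\eta'=(c_\alpha\eta_\alpha)$ satisfies $G\eta'=Q'\eta'=(c_\alpha\E_{n_\alpha}(\eta_\alpha))$. Fact \ref{PS} gives contractions $A_2$ and $B_1$ with
\[
\|\eta'-\eta A_2\|_2\le C\delta,\qquad\|Q'\eta-(G\eta')B_1\|_2\le C\delta .
\]
Together with \eqref{e1} and \eqref{e2}, this proves the lemma with $A=A_1A_2$ and $B=B_1J^*$.
\end{proof}

We say that two projections $a,b\in\M$ are \emph{$\eps$-separated} if
\[
\|a\,\E_n(bx)\|_2\le\eps\|x\|_2\qquad(x\in L_2(\M),\ 0\le n\le N).
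\]
This means that $\|aP_nb\|\le\eps$ for all $n$, so the condition is symmetric in $a$ and $b$.

\begin{lemma}\label{earliest}
Let $k\ge1$ and $S=R_{A_k}G_kR_{A_{k-1}}\cdots G_1R_{A_0}$, where the $A_j$ are contractions and the $G_j$ are reduced projections of size at most $r$. Let $2<p<\infty$ and $\frac1p+\frac1s=\frac12$. If $a$ and $b$ are $\eps$-separated, then for all rows $\zeta,\zeta'$ over $\M$,
\[
|\langle S(b\zeta),a\zeta'\rangle|\le k\,\gamma_p^{2k}\,\eps\,r^{2/p}\,\|\zeta\|_s\|\zeta'\|_s .
\]
\end{lemma}

\begin{proof}
Let $G_j^t$ be $G_j$ followed by the map which annihilates the coordinates with time less than $t$. Then $G_j^0=G_j$ and $G_j^{N+1}=0$. Telescoping first in $t$ and then in $j$, we get
\begin{equation}\label{tele}
S=\sum_{j=1}^k\sum_{t=0}^NX_j^t\,(G_j^t-G_j^{t+1})\,Y_j^t ,
\end{equation}
where
\[
X_j^t=R_{A_k}G_k^t\cdots G_{j+1}^tR_{A_j},\qquad Y_j^t=R_{A_{j-1}}G_{j-1}^{t+1}\cdots G_1^{t+1}R_{A_0}.
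\]
Only expectations $\E_n$ with $n\ge t$ occur in $X_j^t$ and $Y_j^t$. Hence these maps and their adjoints commute with left multiplication by $\M_t$.

Fix $j$, and let $n_i$ and $\pi_i$ be the times and projections of $G_j$. Let $\omega_i$ be the $i$-th row of the diagonal matrix $\pi$, and put
\[
u_i=(Y_j^{n_i})^*\omega_i,\qquad v_i=X_j^{n_i}\omega_i .
\]
Let $t=n_i$. For every row $\eta$ and every $c\in\M_t$ we have $\langle Y_j^t\eta,c\,\omega_i\rangle=\langle\eta,cu_i\rangle=\tau(\eta u_i^*c^*)$. So the $i$-th coordinate of $G_jY_j^t\eta$ is $\E_t(\eta u_i^*)$. In the same way the $i$-th coordinate of $G_j(X_j^t)^*\eta'$ is $\E_t(\eta'v_i^*)$. The contribution of this $j$ in \eqref{tele} to $\langle S(b\zeta),a\zeta'\rangle$ is therefore
\[
\sum_i\big\langle\E_{n_i}(b\zeta u_i^*),\E_{n_i}(a\zeta'v_i^*)\big\rangle=\sum_i\big\langle a\,\E_{n_i}(b\,\zeta u_i^*),\zeta'v_i^*\big\rangle .
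\]
Let $U$ and $U'$ be the matrices with rows $u_i$ and $v_i$. By separation and H\"older's inequality, the last sum has modulus at most
\[
\eps\,\|\zeta U^*\|_2\,\|\zeta'U'^*\|_2\le\eps\,\|\zeta\|_s\|\zeta'\|_s\,\|U\|_p\|U'\|_p .
\]
The matrix $U'$ is obtained from $\pi$ by right multiplications by contractions and by $k-j$ operations of the form ``apply $G_l^{n_i}$ to the $i$-th row, for every $i$''. Such an operation is the composition of the two maps in Fact \ref{stein} and a right multiplication by a projection. Thus $\|U'\|_p\le\gamma_p^{2(k-j)}\|\pi\|_p$. Likewise $\|U\|_p\le\gamma_p^{2(j-1)}\|\pi\|_p$. Since $\|\pi\|_p\le r^{1/p}$, summing over $j$ gives the claim.
\end{proof}

Lemma \ref{sample} produces a size which is a fixed power of $1/\delta$, and Lemma \ref{earliest} loses only an arbitrarily small power of the size. We now combine them.

\begin{prop}\label{sep}
Let $0<\vartheta<1$ and $0<\eps\le1$. If $a$ and $b$ are $\eps$-separated and $T$ is a word of length $k$, then
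\[
\|aTb\|_{L_2\to L_2}\le C_\vartheta^{\,k}\,\eps^\vartheta .
\]
\end{prop}

\begin{proof}
For $k=0$ use $\|ab\|\le\eps$, which is separation at time $N$. Let $k\ge1$, and define $p$ by $28/p=1-\vartheta$. Let $\zeta,\zeta'$ be contractive rows whose left supports have trace at most $\la$ and $\la'$ respectively. We claim that
\begin{equation}\label{restricted}
|\langle T(b\zeta),a\zeta'\rangle|\le C_\vartheta^{\,k}\,\eps^\vartheta\,\min\Big(\frac\la{\la'},\frac{\la'}\la\Big)^{\vartheta/p}(\la\la')^{1/2}.
\end{equation}
Passing to $T^*$ if necessary, we may assume that $\la\le\la'$. Multiplying $\tau$ by a constant, we may assume that $\la=1$. Then all $L_q$-norms of $\zeta$ are at most $1$, and $\|\zeta'\|_q\le\la'^{1/q}$.

Let $\xi^j$ be the row to which $Q_j$ is applied in the computation of $T(b\zeta)$. By Fact \ref{stein}, its norms in $L_{4/3}$ and in $L_2$ are at most $\gamma_{4/3}^k$. Apply Lemma \ref{sample} to $Q_j$ and $\gamma_{4/3}^{-k}\xi^j$, and let $S$ be obtained from $T$ by replacing each $Q_j$ with the resulting map $R_BGR_A$. All factors are $L_2$-contractions, so $\|T(b\zeta)-S(b\zeta)\|_2\le Ck\gamma_{4/3}^k\delta$. Lemma \ref{earliest}, with $r=C\delta^{-14}$, now yields
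\[
|\langle T(b\zeta),a\zeta'\rangle|\le C_\vartheta^{\,k}\,\la'^{1/2}\big(\delta+\eps\,\delta^{-28/p}\la'^{-1/p}\big).
\]
For $\delta=\eps\la'^{-1/p}\le1$ the bracket equals $\delta+\delta^\vartheta\le2\delta^\vartheta$. This proves \eqref{restricted}.

Now let $\zeta,\zeta'$ be arbitrary rows over $\M$. Tensoring all the algebras with $L_\infty[0,1]$ preserves the hypothesis and places $\zeta\zeta^*$ in a diffuse abelian subalgebra. In this subalgebra there are projections $f_i$, $i\in\Z$, with sum $1$, such that $\tau(f_i)\le2^i$ and $\|f_i\zeta\|_\infty\le\mu_{2^i}(\zeta)$. The numbers $\alpha_i=2^{i/2}\mu_{2^i}(\zeta)$ satisfy $\sum_i\alpha_i^2\le2\|\zeta\|_2^2$. Define $f_j'$ and $\alpha_j'$ in the same way from $\zeta'$. Applying \eqref{restricted} to the pairs $f_i\zeta$, $f'_j\zeta'$ gives
\[
|\langle T(b\zeta),a\zeta'\rangle|\le C_\vartheta^{\,k}\,\eps^\vartheta\sum_{i,j}2^{-\vartheta|i-j|/p}\alpha_i\alpha_j' .
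\]
The last sum is at most $C_\vartheta\|\zeta\|_2\|\zeta'\|_2$.
\end{proof}

The obvious weighted bound for a word of length $k$ contains the $k$-th power of $[W]^{\theta/2}$. The next corollary shows that the first power suffices.

\begin{cor}\label{weighted}
For $0<\theta<1$ there is $B_\theta\ge1$ such that for every positive invertible $W\in\M$ and every word $T$ of length $k$,
\[
\|W^{\theta/2}TW^{-\theta/2}\|_{L_2\to L_2}\le B_\theta^{\,k+1}\,[W]^{\theta/2}.
\]
\end{cor}

\begin{proof}
Let $a_i=1_{[4^i,4^{i+1})}(W)$. Then
\[
\|a_iP_na_j\|\le\|a_iW^{-1/2}\|\,[W]^{1/2}\,\|W^{1/2}a_j\|\le2^{1+j-i}[W]^{1/2}.
\]
By symmetry, $a_{j+l}$ and $a_j$ are $\eps_l$-separated, where $\eps_l=\min(1,2^{1-|l|}[W]^{1/2})$. Write $T=\sum_l\sum_ja_{j+l}Ta_j$. For fixed $l$ the summands have orthogonal initial spaces and orthogonal ranges. Proposition \ref{sep}, with $\vartheta=(1+\theta)/2$, gives
\[
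\|W^{\theta/2}TW^{-\theta/2}\|\le C_\vartheta^{\,k}\sum_{l\in\Z}2^{\theta(l+1)}\eps_l^\vartheta .
\]
Split the sum at $2^l=[W]^{1/2}$. Since $0<\theta<\vartheta$, both parts are at most $C_\theta[W]^{\theta/2}$.
\end{proof}

The last two lemmas of this section are needed only for Theorem \ref{Kfun}. We return to a tracial filtration of $\N$. Given positive $h_n\in\N_n$ and $\la>0$, Cuculescu's stopping time \cite{Cu} is defined by
\[
q_{-1}=1,\qquad q_n=q_{n-1}1_{[0,\la]}(q_{n-1}h_nq_{n-1}).
\]
With $e_n=q_{n-1}-q_n$ we have
\begin{equation}\label{cuc}
q_{n-1}h_nq_{n-1}=q_nh_nq_n+e_nh_ne_n,\qquad q_nh_nq_n\le\la,\qquad e_nh_ne_n\ge\la e_n .
\end{equation}
The first lemma is well known, see \cite{Cu,Ra}. We include the short proof.

\begin{lemma}\label{cuc1}
Let $0\le h\in\N$, and let $\bq=\bq(h,\la)$ be Cuculescu's stopping time for $h_n=\E_n(h)$. Then $|\bq|\le\|h\|_1/\la$ and $\sum_{n\ge1}\|q_n\,dh_n\,q_n\|_2^2\le2\la\|h\|_1$.
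\end{lemma}

\begin{proof}
The first bound follows from $\la\tau(e_n)\le\tau(e_nh)$. Let $u_n=q_nh_nq_n$. Then $q_ndh_nq_n=q_n(u_n-u_{n-1})q_n$ and $u_{n-1}-\E_{n-1}(u_n)=\E_{n-1}(e_nh_ne_n)$. Therefore
\begin{align*}
\|u_n-u_{n-1}\|_2^2&=\|u_n\|_2^2-\|u_{n-1}\|_2^2+2\tau\big(u_{n-1}(u_{n-1}-u_n)\big)\\
&\le\|u_n\|_2^2-\|u_{n-1}\|_2^2+2\la\tau(e_nh).
\end{align*}
Sum over $n$ and use $\|u_n\|_2^2\le\la\tau(q_nh)$.
\end{proof}

For increasing sequences we use a logarithmic determinant as a potential, a device familiar from online linear regression.

\begin{lemma}\label{cuc2}
Let $0\le\nu_n\in\N_n$ for $0\le n\le N$, let $h=\sum_n\nu_n$ and $\la>0$, and put $D=\tau(\log_2(1+h/\la))$. There is a stopping time $\bq$ with $|\bq|\le D$ and $\sum_n\tau(q_n\nu_n)\le\la D$. If $\la\ge\|h\|_\infty$, then $q_n=1$ for all $n$.
\end{lemma}

\begin{proof}
We may take $\la=1$. Let $\bq$ be Cuculescu's stopping time for $h_n=\sum_{m\le n}\nu_m$; it is constant from time $N$ on. Put $\Delta(g)=\tau(\log_2(1+g))$ and $h_{-1}=0$. If $q$ is a projection and $g\ge0$, then $q(1+qgq)^{-1}q\le(1+g)^{-1}$. To see this, restrict $\eta$ to the range of $q$ in the formula
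\[
\langle(1+g)^{-1}\xi,\xi\rangle=\sup_\eta\big(2\operatorname{Re}\langle\xi,\eta\rangle-\langle(1+g)\eta,\eta\rangle\big).
\]
Differentiating $\Delta(qgq)$ and $\Delta(g)$ along the segment from $h_{n-1}$ to $h_n$, we deduce
\[
\Delta(q_{n-1}h_nq_{n-1})-\Delta(q_{n-1}h_{n-1}q_{n-1})\le\Delta(h_n)-\Delta(h_{n-1}).
\]
By \eqref{cuc}, $\Delta(q_{n-1}h_nq_{n-1})\ge\Delta(q_nh_nq_n)+\tau(e_n)$. Summing over $n$, and using $\log_2(1+t)\ge t$ on $[0,1]$, gives $\tau(q_Nh)+|\bq|\le D$. Finally $e_nh_{n-1}e_n\le e_n$, so
\[
\sum_n\tau(q_n\nu_n)=\tau(q_Nh)+\sum_n\tau(e_nh_{n-1})\le\tau(q_Nh)+|\bq|\le D.\qedhere
\]
\end{proof}

\section{Main results}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\kappa=2B_\theta$ and $\Lambda=\kappa^2[W]^\theta$. We construct $V$ with $W^\theta\le V\le\Lambda W^\theta$ and $[V]\le\kappa^2$.

\emph{Step 1: a finite trace and a finite filtration, with $W,W^{-1}\in\M$.} Let $w=W^\theta$, and let $\mathcal V=\{V\in\M:w\le V\le\Lambda w\}$. This set is convex and weak$^*$ compact. Consider all elements
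\[
D=(Q\xi)(Q\xi)^*-\kappa^2\xi\xi^* ,
\]
where $Q$ is a Stein projection and $\xi$ is a row over $\M$. They form a convex cone, because rows can be concatenated. If $V\in\mathcal V$ satisfies $\tau(VD)\le0$ for all such $D$, then rows of length one show that $[V]\le\kappa^2$. By the minimax theorem it is enough to find, for each single $D$, some $V\in\mathcal V$ with $\tau(VD)\le0$.

Fix $D$. Write $D=\rho-\rho'$, where $w^{1/2}\rho w^{1/2}$ and $w^{1/2}\rho'w^{1/2}$ are the positive and negative parts of $w^{1/2}Dw^{1/2}$. Let $f$ be the support of the negative part, and put $V=w^{1/2}(1-f+\Lambda f)w^{1/2}\in\mathcal V$. Then
\begin{equation}\label{VD}
\tau(VD)=\tau(w\rho)-\Lambda\tau(w\rho').
\end{equation}
The rows $u=(\kappa\xi,\rho^{1/2})$ and $u'=(Q\xi,\rho'^{1/2})$ satisfy $uu^*=u'u'^*$. By Fact \ref{PS}, $u=u'A$ for a contraction $A$. Extend $Q$ to the last coordinate by giving it the time $N$, and put $J=\operatorname{diag}(1,\dots,1,0)$ and $u_0=(0,\dots,0,\rho'^{1/2})$. Then $u'=\kappa^{-1}QR_Ju+u_0$. Since $\kappa>1$, it follows that
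\[
u=\sum_{k\ge0}\kappa^{-k}(R_AQR_J)^kR_Au_0 .
\]
The map $(R_AQR_J)^kR_A$ is a word of length $k$. By Corollary \ref{weighted},
\[
\tau(w\rho)^{1/2}\le\|w^{1/2}u\|_2\le\sum_{k\ge0}\kappa^{-k}B_\theta^{\,k+1}[W]^{\theta/2}\|w^{1/2}u_0\|_2=\Lambda^{1/2}\tau(w\rho')^{1/2}.
\]
So \eqref{VD} is nonpositive, as required.

\emph{Step 2: a general filtration, with $W,W^{-1}\in\N$.} In the notation of Fact \ref{red}, let $W^{(m)}=\Phi_m\hat\E_m(W)$. These elements converge strongly to $W$, and their spectra lie in a fixed compact subset of $(0,\infty)$. By \eqref{A2formula} and Lemma \ref{basic}(2), $[W^{(m)}]\le[W]$. Step 1 applies in the algebra $\Phi_m\hat\E_m(\mathcal R)$. It gives $V^{(m)}$ with $(W^{(m)})^\theta\le V^{(m)}\le\Lambda(W^{(m)})^\theta$ and $[V^{(m)}]\le\kappa^2$, and by \eqref{A2formula} the last bound also holds in $\mathcal R$. A weak$^*$ cluster point $V'$ satisfies $W^\theta\le V'\le\Lambda W^\theta$, and $[V']\le\kappa^2$ by \eqref{cone}. By Lemma \ref{basic}(2) we may take $V=\Phi(V')$.

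\emph{Step 3: a general weight.} Apply Step 2 to the weights $W_j$ of Lemma \ref{basic}(1). We obtain $V_j=W_j^{\theta/2}A_jW_j^{\theta/2}$ with $1\le A_j\le\Lambda$ and $[V_j]\le\kappa^2$. Let $A$ be a weak$^*$ cluster point of $(A_j)$, and let $V$ be the weight associated with the closed form $\langle AW^{\theta/2}\xi,W^{\theta/2}\xi\rangle$. If $\xi$ is in the domain of $W^{\theta/2}$, then $W_j^{\theta/2}\xi\to W^{\theta/2}\xi$ in norm, since $W_j\le W+1$. Hence $\|W_j^{\theta/2}P_n\xi\|$ is bounded in $j$, and Fatou's lemma shows that $P_n\xi$ is in this domain too. The inequality $\langle V_jP_n\xi,P_n\xi\rangle\le\kappa^2\langle V_j\xi,\xi\rangle$ now passes to the limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{GJ}]
Assume first that $W$ and $W^{-1}$ are bounded. Take $V$ from Theorem \ref{main} with $\theta=\frac12$, and let $\Lambda=C_{1/2}[W]^{1/2}$. The logarithm is operator monotone, so
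\[
y=\log W-2\log V+\log\Lambda
\]
has norm at most $\log\Lambda$. We use the conjugation argument of \cite{CRW}. The function $F(\zeta)=V^\zeta P_nV^{-\zeta}$ is bounded by $[V]^{1/2}$ on the lines $\operatorname{Re}\zeta=\pm\frac12$, hence on the strip between them. Cauchy's estimate gives $\|[\log V,P_n]\|=\|F'(0)\|\le2[V]^{1/2}$. Thus $\|\log W-y\|_{bmo}\le4C_{1/2}^{1/2}$.

In general, apply this to each $W_j$, and let $y$ be a weak$^*$ cluster point of the resulting $y_j$. Since $|\log W_j|\le|\log W|+\log2$, we have $(\log W_j)\xi\to(\log W)\xi$ on the domain of $\log W$. So \eqref{bmoform} passes to the limit.
\end{proof}

\begin{rem}
Scalar dyadic weights on $[0,1]$ show that Theorem \ref{main} is optimal. Let $w$ equal $1$ on one half of the interval and $K\ge 1$ on the other. Then $[w]\simeq K$, and any $v$ with $w^\theta\le v\le\Lambda w^\theta$ has $[v]\ge K^\theta/(4\Lambda)$. So the power $[W]^\theta$ cannot be lowered. Next, if $[v]\le C_1$, then by the reverse H\"older inequality $v^{-1-\eta}$ is integrable for some $\eta>0$ depending only on $C_1$. For $\alpha<1$ close to $1$, the $A_2$ weight $t^\alpha$ is therefore comparable to no such $v$. So the theorem fails for $\theta=1$.
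\end{rem}

We turn to cubes. Let $\M$ be any von Neumann algebra on a separable Hilbert space $\mathcal H$, and let $\N=L_\infty(\R^d)\bar\otimes\M$ act on $L_2(\R^d;\mathcal H)$. For a cube $I$ let $f_I$ denote the mean of $f$ over $I$, and put $P_If=f_I1_I$. Define $[W]$ and $\|z\|_{BMO}$ by \eqref{A2def} and \eqref{bmoform}, with the projections $P_I$ in place of $P_n$. For bounded invertible $W$ and bounded $z$, and also in the matrix case whenever the means exist, these are the usual quantities of \cite{TV} and \cite{Me}:
\[
[W]=\sup_I\,[W]_I,\quad[W]_I=\|(W_I)^{1/2}((W^{-1})_I)^{1/2}\|^2,\quad\|z\|_{BMO}^2=\sup_I\|((z-z_I)^2)_I\| .
\]

\begin{theorem}\label{cubes}
Let $W$ be an $\M$-valued $A_2$ weight on $\R^d$, and let $0<\theta<1$. There are a weight $V$ and a self-adjoint $y\in\N$ such that
\begin{gather*}
W^\theta\le V\le C_\theta[W]^\theta W^\theta,\qquad[V]\le C_{\theta,d},\\
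\|y\|_\infty\le\tfrac12\log[W]+C,\qquad\|\log W-y\|_{BMO}\le C_d .
\end{gather*}
\end{theorem}

\begin{proof}
Lemma \ref{basic}(1), Step 3 above and the proof of Corollary \ref{GJ} apply to any family of projections. So it suffices to construct $V$ when $W$ and $W^{-1}$ are bounded. As in the scalar arguments of \cite{GJ2,PWX}, we average over dyadic grids. We use the operator geometric mean $\#$ of \cite{KA}. It is monotone, homogeneous of degree $\frac12$ in each variable and jointly concave, and it commutes with inversion. The number $[A]_I$ is the least $K$ with $A_I\le K((A^{-1})_I)^{-1}$. Hence, with $K=([A]_I[B]_I)^{1/2}$,
\[
(A\#B)_I\le A_I\#B_I\le K\big((A^{-1})_I\#(B^{-1})_I\big)^{-1}\le K\big(((A\#B)^{-1})_I\big)^{-1}.
\]
Thus
\begin{equation}\label{gm}
[A\#B]_I\le([A]_I[B]_I)^{1/2}.
\end{equation}
The same description shows that $[A]_I\le(|J|/|I|)^2[A]_J$ when $I\subset J$.

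Let $\Lambda=C_\theta[W]^\theta$ and fix an integer $L\ge1$. For $s\in2^{-L}\{0,\dots,4^L-1\}^d$, let $\mathcal D_s$ consist of the translates by $s$ of the dyadic cubes of side at most $2^L$. These cubes define a filtration of $\N$. Its expectations preserve the product of a normal faithful state on $\M$ and a positive probability density which is constant on the largest cubes. Theorem \ref{main} gives $V_s$ with $W^\theta\le V_s\le\Lambda W^\theta$ and $[V_s]_J\le C_\theta$ for $J\in\mathcal D_s$. The number of translations is a power of $2$, so we may combine the $V_s$ by taking geometric means in pairs repeatedly. The result $V^{(L)}$ lies between $W^\theta$ and $\Lambda W^\theta$. By \eqref{gm}, $\log[V^{(L)}]_I$ is at most the average over $s$ of $\log[V_s]_I$.

Let $I$ have side $\ell$, with $2^{-L}\le\ell\le2^L$. If $\ell\le2^m\le2^L$, the proportion of $s$ for which $I$ lies in no cube of $\mathcal D_s$ of side $2^m$ is at most $2d\ell2^{-m}$. If $I$ does lie in such a cube, then $[V_s]_I\le C_\theta(2^m/\ell)^{2d}$. In every case $[V_s]_I\le M:=\Lambda\|W\|^\theta\|W^{-1}\|^\theta$. Therefore
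\[
\log[V^{(L)}]_I\le\log C_\theta+C_d+2d\ell2^{-L}\log M .
\]
By \eqref{cone}, any weak$^*$ cluster point $V$ of $V^{(L)}$ as $L\to\infty$ has the required properties.
\end{proof}

For $m\times m$ matrices one may prefer the larger seminorm $\sup_I|I|^{-1}\int_I\|z-z_I\|$. In that seminorm the distance from $\log W$ to $L_\infty$ is at most $C_d\log(m+1)$. This follows from Theorem \ref{cubes} and the inequality of \cite{JM}, applied with $p\simeq\log(m+1)$ to the dyadic filtration of each cube.

\begin{proof}[Proof of Theorem \ref{Kfun}]
The orthogonal complement $\St_\bq^\perp$ consists of those $g\in L_2(\N)$ with $g_0=0$ and $q_{n-1}dg_nq_{n-1}=0$ for all $n\geq 1$. For such $g$ and $q=\bigwedge_nq_n$ we have $qgq=0$, so $g=(1-q)g+qg(1-q)$. Hence
\begin{equation}\label{supp}
\mu_t(g)=0\ \text{ for }t\ge2|\bq|,\qquad\|g\|_1\le2|\bq|^{1/p}\|g\|_{p'} .
\end{equation}
By the Hahn--Banach theorem, $\|x\|_{*,p}$ is the least $B$ such that
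\begin{equation}\label{dual}
|\tau(xg)|\le B\,|\bq|^{1/p}\|g\|_{p'}\qquad\text{for all $\bq$ and all }g=g^*\in\St_\bq^\perp .
\end{equation}

\emph{The upper estimate.} Let $x=y+z$, and fix $\bq$ and a nonzero self-adjoint $g\in\St_\bq^\perp$. Put $r=|\bq|$ and $\la=r^{-1/p'}\|g\|_{p'}$, so that $\la r=r^{1/p}\|g\|_{p'}$. By \eqref{supp}, $|\tau(yg)|\le2\|y\|_\infty\la r$. It remains to show that $|\tau(zg)|\le Cp\la r$ when $\|z\|_{BMO}\le1$.

For a self-adjoint sequence $a=(a_n)_{n\ge1}$ in $\ell_2(L_2)$ write $Z(a)=\sum_{n\ge1}\tau(dz_na_n)$. Suppose that $(1-f_n)a_n(1-f_n)=0$ for increasing projections $f_n\in\N_n$, $n\geq1$, and put $f_0=0$. Then $|\tau(dz_na_n)|\le2\|dz_nf_n\|_2\|a_n\|_2$, and
\[
\sum_{n\ge1}\|dz_nf_n\|_2^2=\sum_{m\ge1}\tau\Big((f_m-f_{m-1})\,\E_m\sum_{n\ge m}dz_n^2\Big)\le\sup_n\tau(f_n).
\]
Consequently
\begin{equation}\label{pair}
|Z(a)|\le2\sup_n\tau(f_n)^{1/2}\,\|a\|_{\ell_2(L_2)} .
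\end{equation}
For $0\le h\in\N$ and $t>0$, let $a(h,t)$ be the sequence $dh_n$ compressed on both sides by the projections of $\bq(h,t)$, as in Lemma \ref{cuc1}. The difference $a(h,2t)-a(h,t)$ vanishes when compressed by $\bq(h,2t)\wedge\bq(h,t)$. So Lemma \ref{cuc1} and \eqref{pair} give $|Z(a(h,2t)-a(h,t))|\le C\|h\|_1$. If $\|h\|_\infty\le2^j\la$, then $a(h,2^j\la)=(dh_n)$, and therefore
\begin{equation}\label{levels}
|\tau((z-z_0)h)-Z(a(h,\la))|\le Cj\|h\|_1 .
\end{equation}

Write $g=\sum_{j\ge0}(h_j^+-h_j^-)$, where $h_j^\pm$ is the part of $g^\pm$ with spectrum in $(2^{j-1}\la,2^j\la]$ for $j\ge1$, and in $[0,\la]$ for $j=0$. Put $m_j=\|h_j^+\|_1+\|h_j^-\|_1$. Then $\sum_jm_j\le2\la r$ by \eqref{supp}, and
\[
\sum_{j\ge1}2^{(j-1)(p'-1)}m_j\le\la^{1-p'}\|g\|_{p'}^{p'}=\la r .
\]
Since $p'-1\ge1/p$, we get $\sum_j2^{j/p}m_j\le4\la r$. Hence
\[
\sum_jj\,m_j\le Cp\la r,\qquad\sum_jm_j^{1/2}\le C(p\la r)^{1/2}.
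\]
Let $a=\sum_j(a(h_j^+,\la)-a(h_j^-,\la))$. By Lemma \ref{cuc1} this series converges in $\ell_2(L_2)$, and its norm is at most $C\la(pr)^{1/2}$. By \eqref{levels}, $|\tau(zg)-Z(a)|\le Cp\la r$. Let $1-f_n$ be the infimum of $q_{n-1}$ and the $n$-th projections of all the stopping times $\bq(h_j^\pm,\la)$. Then $\tau(f_n)\le3r$ and
\[
(1-f_n)a_n(1-f_n)=(1-f_n)dg_n(1-f_n)=0 .
\]
Now \eqref{pair} gives $|Z(a)|\le Cp^{1/2}\la r$. This proves the upper estimate.

\emph{The lower estimate.} Assume that $\|x\|_{*,p}\le1$. Consider finite sums
\[
F=\sum_ih_ib_i^*,\qquad f=F+F^*,\qquad M=\sum_i\|h_i\|_2\|b_i\|_2 ,
\]
where $b_i\in\N_{n_i}$, $h_i\in\bigcup_n\N_n$ and $\E_{n_i}(h_i)=0$. We shall prove that
\begin{equation}\label{goal}
\tau(xf)\le C\|f\|_1+CM/p .
\end{equation}
Granting this, the minimax theorem provides a single self-adjoint $y$ with $\|y\|_\infty\le C$ such that $z=x-y$ satisfies $\tau(zf)\le CM/p$ for all these sums. Sums with one term then give $\|(z-z_n)b\|_2\le Cp^{-1}\|b\|_2$ for $b\in\N_n$. This says that $\|z\|_{bmo}\le C/p$, as required.

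To prove \eqref{goal}, put $\nu_n=\E_n(dF_{n+1}^*dF_{n+1})$ and $s=(\sum_n\nu_n)^{1/2}$. The quantity $\|s\|_1$ is the conditioned column Hardy norm of $F$, which satisfies the triangle inequality \cite{Ju,JX}. For a single term $hb^*$ it is at most $\|h\|_2\|b\|_2$, by H\"older's inequality. So $\|s\|_1\le M$. The numbers $D_j=\tau(\log_2(1+4^{-j}s^2))$ decrease in $j\in\Z$, and
\begin{equation}\label{Dj}
\sum_j2^jD_j\le C\|s\|_1\le CM .
\end{equation}
Let $\bq^j$ be the stopping time of Lemma \ref{cuc2} for $\la=4^j$. Put $F^j=\sum_{n\ge1}dF_n\,q_{n-1}^j$ and $f^j=F^j+F^{j*}$. Then
\[
\|f^j\|_2\le2^{j+1}D_j^{1/2},\qquad f-f^j\in\St_{\bq^j}^\perp,\qquad|\bq^j|\le D_j .
\]
Moreover $f^j=f$ for large $j$, and $f^j\to0$ in $L_2$ as $j\to-\infty$.

Let $m$ be the integer part of $p$, and consider $g=f^{j+m}-f^j$. It belongs to $\St_\bq^\perp$ for $\bq=\bq^j\wedge\bq^{j+m}$, and $|\bq|\le2D_j$. By \eqref{supp}, $\mu_t(g)=0$ for $t\ge4D_j$. Writing $g=f-f^j-(f-f^{j+m})$ and using \eqref{supp} again, we have $\mu_t(g)\le\mu_{t/4}(f)+\mu_{t/4}(f^j)$ for $t\ge4D_{j+m}$. Therefore
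\begin{align*}
\|g\|_1&\le2D_{j+m}^{1/2}\|g\|_2+4D_j^{1/2}\|f^j\|_2+4\int_{D_{j+m}}^{D_j}\mu_t(f)\,dt\\
&\le C\big(2^jD_j+2^{j+m}D_{j+m}\big)+4\int_{D_{j+m}}^{D_j}\mu_t(f)\,dt .
\end{align*}
We also have $|\bq|^{1/2}\|g\|_2\le C2^m2^jD_j$ and $2^{2m/p}\le4$. So \eqref{dual} and H\"older's inequality give
\[
|\tau(xg)|\le\|g\|_1^{1-2/p}\big(|\bq|^{1/2}\|g\|_2\big)^{2/p}\le C\big(\|g\|_1+2^jD_j\big).
\]
By \eqref{Dj} there is a residue class modulo $m$ on which $\sum2^jD_j\le CM/m$. As $j$ runs over this class, the elements $g$ add up to $f$ and the intervals $(D_{j+m},D_j)$ are disjoint. Summing the last two estimates proves \eqref{goal}.

Finally, $p^{-1}\inf_y(\|y\|_\infty+p\|x-y\|_{BMO})$ decreases to $\dist_{BMO}(x,\N)$ as $p\to\infty$, and $\|z\|_{BMO}\le\varkappa^{1/2}\|z\|_{bmo}$ for a regular filtration. This gives the formula for the distance.
\end{proof}

\begin{rem}
Let $e\in\N_n$ be a projection, and take $q_m=1$ for $m<n$ and $q_m=1-e$ for $m\ge n$. Then $(s-s_n)e=0$ for $s\in\St_\bq$, so $\|(x-x_n)e\|_p\le2\|x\|_{*,p}\,\tau(e)^{1/p}$. Thus Theorem \ref{Kfun} contains, for $p\ge2$, the John--Nirenberg inequality tested on projections that was considered in \cite{HM}.
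\end{rem}

Our last proof starts from a Hilbert-type matrix conjugated by random signs, in the spirit of \cite{NPTV}. We replace the signs by random vectors of very high dimension. An element $a$ chosen at a fixed time then cannot anticipate the directions in which the martingale will become large.

\begin{proof}[Proof of Theorem \ref{counter}]
Let $r_1,r_2,\dots$ be the Rademacher functions. Fix integers $m,D\ge1$ and put $L=2^m$. With $(\mathbf e_l)$ the standard basis of $\mathbb C^{LD}$, define
\[
\xi_i=D^{-1/2}\sum_{(i-1)D<l\le iD}r_l\,\mathbf e_l\quad(1\le i\le L),\qquad x=\sum_{i\ne j}\frac{\xi_i\xi_j^*}{|i-j|}.
\]
The vectors $\xi_i$ are independent, have mean zero, and are orthonormal at every point. Every principal submatrix of $(1_{\{i\ne j\}}|i-j|^{-1})$ has norm at most $2m$.

Let $0\le n\le LD$, and choose $k$ with $(k-1)D<n\le kD$. The terms of $x$ with $i,j<k$ belong to $\N_{n-1}$, so they do not contribute to $x-x_{n-1}$. The terms with $\min(i,j)\le k\le\max(i,j)$ have a sum of norm at most $C$, by Hilbert's inequality. The sum $x'$ of the terms with $i,j>k$ satisfies $\E_n(x')=0$, $\|x'\|_\infty\le2m$ and $x'=x'e$, where $e=\sum_{j>k}\xi_j\xi_j^*$. Since $\E_n(e)\le1/D$, interpolation between $p=2$ and $p=\infty$ gives $\|ea\|_p\le D^{-1/p}\|a\|_p$ for $a\in L_p(\N_n)$. For $n>LD$ we have $x=x_{n-1}$. Hence
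\begin{equation}\label{up}
\|x\|_{BMO_p}\le C+2mD^{-1/p}.
\end{equation}

Now let $x=y+z$ with $y,z$ self-adjoint. For a set $I$ of indices put $\xi_I=\sum_{i\in I}\xi_i$. For self-adjoint $v$ define
\[
\Gamma(v)=\mathbb E\sum_{i\ne j}\langle v\xi_i,\xi_j\rangle=2\operatorname{Re}\sum_I\mathbb E\langle v\xi_{I^-},\xi_{I^+}\rangle ,
\]
where $I$ runs over the dyadic subintervals of $\{1,\dots,L\}$ with at least two points, and $I^-,I^+$ are the left and right halves of $I$. The first expression gives $|\Gamma(y)|\le2L\|y\|_\infty$. The second gives $\Gamma(x)\ge\sum_I|I|/2=mL/2$. If $n=D\max I^-$, then $\xi_{I^-}$ is known at time $n$, while $\xi_{I^+}$ has conditional mean zero. So
\[
|\mathbb E\langle z\xi_{I^-},\xi_{I^+}\rangle|=|\mathbb E\langle(z-z_n)\xi_{I^-},\xi_{I^+}\rangle|\le\tfrac12|I|\,\|z\|_{bmo},
\]
and $|\Gamma(z)|\le mL\|z\|_{bmo}$. We conclude that
\begin{equation}\label{low}
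\|z\|_{bmo}\ge\tfrac12-\tfrac2m\|y\|_\infty .
\end{equation}

Since $\psi(p)\to\infty$ and $\psi\geq1$, for each $m$ we can choose $D=D_m$ so that $mD_m^{-1/p}\le\psi(p)$ for all $p\ge2$. Take the direct sum over $m$ of the martingales above, giving the $m$-th matrix algebra total trace $2^{-m}$. The sum lies in $L_2$, and its $BMO_p$ norm is the supremum of the norms of the summands. By \eqref{up} this is at most $C\psi(p)$. Letting $m\to\infty$ in \eqref{low} shows that its distance to the bounded elements is at least $\frac12$.
\end{proof}

\begin{rem}
The $A_2$ exponent cannot be used for a two-sided formula either. The matrix function $x=\left(\begin{smallmatrix}R&r_1\\r_1&-R\end{smallmatrix}\right)$ is a constant plus a contraction. Yet $[e^{cx}]=1+\rho^{-2}\sinh^2(c\rho)$, where $\rho^2=R^2+1$, and for every $c>0$ this tends to infinity with $R$. The following weaker converse of Corollary \ref{GJ} is not decided here.
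\end{rem}

\noindent{\bf Open problem}: For a regular filtration, does the weak$^*$ closed convex hull of $\{\log W:[W]\le2\}$ contain a ball of the self-adjoint part of $BMO$?

\end{document}
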